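# A short proof of the spectral description of the Laplacian with constant complex magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík, Nguyen Duc and Raymond showed that the Landau Hamiltonian with a non-real magnetic field has spectrum $\mathbb C$, and determined its point, continuous and essential spectra. We prove their full theorem in three short elementary steps. The main observation is that, unless the field is purely imaginary, linear combinations of just two Landau eigenfunctions give approximate eigenfunctions for every complex number.

## 1. The theorem and what is new

For $b\in\mathbb C\setminus\mathbb R$, consider the maximal operator
$$
L_b=-\partial_{x_1}^2+(-i\partial_{x_2}-bx_1)^2,\qquad
\operatorname{Dom}L_b=\{u\in L^2(\mathbb R^2): L_bu\in L^2(\mathbb R^2)\},
$$
with derivatives taken in the sense of distributions. Its domain contains the Schwartz space $\mathcal S$. It is closed, because convergence in $L^2$ implies convergence of distributions. Put
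$$
\Lambda_b=\{\pm(2k+1)b:k\in\mathbb N_0\}\ \text{ if }\pm\operatorname{Re}b>0,
\qquad
\Lambda_b=\emptyset\ \text{ if }\operatorname{Re}b=0 .
$$

A closed operator is *semi-Fredholm* if its range is closed and its kernel or cokernel is finite-dimensional. For $k=1,2,3,4$, the set $\operatorname{Spec}_{\mathrm{ess},k}L_b$ consists of those $\lambda$ for which $L_b-\lambda$ fails to be, respectively, semi-Fredholm, semi-Fredholm with finite-dimensional kernel, Fredholm, and Fredholm of index zero. The set $\operatorname{Spec}_{\mathrm{ess},5}L_b$ is the spectrum minus the isolated eigenvalues of finite algebraic multiplicity at which the range is closed.

**Theorem** (Krejčiřík, Nguyen Duc and Raymond [1, Theorem 1.2]). *For every $b\in\mathbb C\setminus\mathbb R$,*
$$
\operatorname{Spec}L_b=\mathbb C,\qquad
\operatorname{Spec}_{\mathrm p}L_b=\Lambda_b,\qquad
\operatorname{Spec}_{\mathrm c}L_b=\mathbb C\setminus\Lambda_b,
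$$
*and $\operatorname{Spec}_{\mathrm{ess},k}L_b=\mathbb C$ for $k=1,\dots,5$.*

With our convention for $\Lambda_b$, this covers both parts of the theorem in [1]. The proof in [1] is the only earlier one I know of. What is new here is the proof, which compares with it as follows.

| Task | In [1] | Here |
|---|---|---|
| Spectrum, $\operatorname{Re}b\ne0$ | Cut-off WKB functions, Laplace's method, exponential error estimates | A Gaussian times an affine function, with an exact error term |
| Spectrum, $\operatorname{Re}b=0$ | Two-scale cut-offs, incomplete Gamma function asymptotics | One fixed profile, and $\int_1^\infty dx/x=\infty$ |
| Excluding other eigenvalues | The adjoint and a completeness lemma; a separate argument for $\operatorname{Re}b=0$ | One first-order equation for all $b$ |
| Continuous and essential spectra | A "weak core" theorem, the adjoint, results on complex-self-adjoint operators | The definition of a distributional solution |

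No result of [1] is used. Beyond basic facts on distributions and the Fourier transform, we need only the closed graph theorem.

Several ideas do come from [1]: the partial Fourier transform, the Hermite eigenfunctions, and the two regimes $\xi\to\infty$ and $\xi\to0$ in Step 1. The reduction to a first-order equation in Step 2 is used there for $b=i$. We apply it to all $b$, together with the analyticity argument from the classical proof that the Hermite functions are complete. The principle that nearly parallel eigenvectors force a large resolvent is familiar from the theory of pseudospectra [3].

Section 3, which the proof does not need, applies the same computation to a question raised in [2].

## 2. Proof

### Setup

The Fourier transform in $x_2$ is unitary on $L^2$ and acts on tempered distributions. It therefore turns $L_b$ into the maximal realization of
$$
H=-\partial_x^2+(bx-\xi)^2\quad\text{in }L^2(\mathbb R^2_{x,\xi}).
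$$
Fix $\lambda\in\mathbb C$ and write
$$
b=\beta+i\gamma\quad(\beta,\gamma\in\mathbb R,\ \gamma\neq0),\qquad \lambda=(2\nu+1)b .
$$
The reflection $x\mapsto-x$ replaces $b$ by $-b$, hence $2\nu+1$ by $-(2\nu+1)$, and we have $\Lambda_{-b}=\Lambda_b$. In studying $H-\lambda$ we may thus assume that
$$
\text{either }\ \beta>0,\qquad\text{or }\ \beta=0\ \text{ and }\ \operatorname{Re}\nu\ge-\tfrac12 .
$$

Primes denote $\partial_x$. Let $E=e^{-bx^2/2+\xi x}$. Since $E'=-(bx-\xi)E$, every smooth $g$ satisfies
$$
(H-\lambda)(gE)=\bigl(-g''+2(bx-\xi)g'-2\nu b\,g\bigr)E. \tag{1}
$$

### Step 1. $H-\lambda$ is not bounded below

In this step, $\|\cdot\|$ is the norm of $L^2(\mathbb R_x)$ at fixed $\xi$. We choose $\phi=gE$ so that
$$
q(\xi):=\frac{\|(H-\lambda)\phi\|}{\|\phi\|}\longrightarrow0,
$$
as $\xi\to+\infty$ when $\beta>0$, and as $\xi\uparrow0$ when $\beta=0$.

*Case $\beta>0$.* Put $y=x-\xi/\beta$ and $m=i\gamma\xi/\beta$, so that $bx-\xi=by+m$. Take $g=m+\nu by$. Then (1) gives
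$$
(H-\lambda)\bigl((m+\nu by)E\bigr)=2\nu(1-\nu)b^2\,yE. \tag{2}
$$
Since $|E|^2=e^{\xi^2/\beta}e^{-\beta y^2}$, we have $yE\perp E$ and $\|yE\|=(2\beta)^{-1/2}\|E\|$. Hence $\|\phi\|\ge|m|\,\|E\|$, and
$$
q(\xi)\le\frac{2\,|\nu(1-\nu)b^2|}{\sqrt{2\beta}\,|m|}\longrightarrow0\qquad(\xi\to+\infty).
$$

(The reason for this choice is that $E$ and $(by+m)E$ are eigenfunctions in $x$ for the distinct eigenvalues $b$ and $3b$. They become parallel as $|m|\to\infty$, and $\phi$ is a linear combination of them.)

*Case $\beta=0$.* Fix a smooth $g$ with $g(x)=0$ for $x\le0$ and $g(x)=x^\nu$ for $x\ge1$. Let $-1<\xi<0$, and note that $|E|=e^{\xi x}$. By (1),
$$
(H-\lambda)\phi=-\Bigl(\frac{\nu(\nu-1)}{x^2}+\frac{2\nu\xi}{x}\Bigr)\phi\qquad\text{for }x\ge1.
$$
For each $R\ge1$, the right side of (1) is bounded on $[0,R]$, uniformly in $\xi$. Thus
$$
\|(H-\lambda)\phi\|\le C_R+\frac CR\,\|\phi\|,
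$$
where $C_R$ is independent of $\xi$ and $C$ depends only on $\nu$. Since $\operatorname{Re}\nu\ge-\frac12$, monotone convergence gives
$$
\|\phi\|^2\ge\int_1^\infty e^{2\xi x}\,\frac{dx}{x}\longrightarrow\infty\qquad(\xi\uparrow0).
$$
So $\limsup_{\xi\uparrow0}q(\xi)\le C/R$ for every $R$, that is, $q(\xi)\to0$.

In either case, given $\varepsilon>0$, choose a nonzero $\eta\in C_c^\infty(\mathbb R)$ supported in an open interval on which $q\le\varepsilon$. Then $\Phi=\eta(\xi)\phi$ is a nonzero Schwartz function. Since $H$ contains no $\xi$-derivatives, integration in $\xi$ gives
$$
\|(H-\lambda)\Phi\|_{L^2(\mathbb R^2)}\le\varepsilon\,\|\Phi\|_{L^2(\mathbb R^2)}.
$$

### Step 2. $\lambda$ is an eigenvalue if and only if $\lambda\in\Lambda_b$

Suppose $\lambda\in\Lambda_b$, that is, $\beta>0$ and $\nu=k\in\mathbb N_0$. The $k$-th Hermite polynomial $P(s)$ solves $P_{ss}-2sP_s+2kP=0$. So the right side of (1) vanishes for $g=P\bigl(\sqrt b\,(x-\xi/b)\bigr)$. The functions
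$$
\eta(\xi)\,P\bigl(\sqrt b\,(x-\xi/b)\bigr)E,\qquad\eta\in C_c^\infty(\mathbb R), \tag{3}
$$
therefore form an infinite-dimensional subspace of $\mathcal S\cap\operatorname{Ker}(H-\lambda)$.

Conversely, suppose $(H-\lambda)u=0$ with $0\ne u\in L^2(\mathbb R^2)$. Since $\beta\ge0$, the function $v=e^{-bx^2/2}u$ is also in $L^2$. In the sense of distributions it solves
$$
-v''-2bx\,(v'+\xi v)+(\xi^2-b-\lambda)v=0 .
$$
Let $w(t,\xi)\in L^2(\mathbb R^2)$ be its Fourier transform in $x$, so that $\partial_x$ becomes $it$ and $x$ becomes $i\partial_t$. Then
$$
2b\,(t-i\xi)\,\partial_tw+(t^2+\xi^2-2\nu b)\,w=0 .
$$
On $\{\xi\ne0\}$ this equation has the smooth, nowhere vanishing solution
$$
W(t,\xi)=(t-i\xi)^\nu\,e^{-(t+i\xi)^2/(4b)},
$$
where we use the principal branch. Hence $\partial_t(w/W)=0$ there, and $w=c(\xi)W$ almost everywhere. By Fubini's theorem we can fix $\xi\ne0$ such that $u(\cdot,\xi)\in L^2(\mathbb R)$ and the Fourier transform of $v(\cdot,\xi)$ is a nonzero multiple of $W(\cdot,\xi)$.

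If $\beta=0$, then $|W|=|(t-i\xi)^\nu|\,e^{-\xi t/(2\gamma)}$. This grows exponentially at one end of the $t$-axis, contradicting Plancherel's theorem.

So $\beta>0$. Then $v(\cdot,\xi)$ is a decaying Gaussian times an $L^2$ function, so its Fourier transform is entire. Consequently $(t-i\xi)^\nu$ extends from $\mathbb R$ to an entire function $F\not\equiv0$, and $(t-i\xi)\partial_tF=\nu F$. Comparing lowest-order Taylor coefficients at $i\xi$ shows that $\nu$ is the order of vanishing of $F$ there. Thus $\nu\in\mathbb N_0$, that is, $\lambda\in\Lambda_b$.

### Step 3. The range, and conclusion

The differential expression $H$ equals its own transpose. By the definition of derivatives of tempered distributions,
$$
\int_{\mathbb R^2}\psi\,(H-\lambda)u=\int_{\mathbb R^2}u\,(H-\lambda)\psi
\qquad(u\in\operatorname{Dom}H,\ \psi\in\mathcal S). \tag{4}
$$

*Suppose $\lambda\notin\Lambda_b$.* By Step 2, $H-\lambda$ is injective. If $f\in L^2$ is orthogonal to its range, then $\int\bar f\,(H-\lambda)\psi=0$ for all $\psi\in\mathcal S$. This says that $(H-\lambda)\bar f=0$ as a distribution, so $f=0$ by Step 2. Hence the range is dense.

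If the range were closed, $H-\lambda$ would be a closed bijection onto $L^2$. Its inverse would be bounded by the closed graph theorem, contradicting Step 1. So $\lambda$ lies in the continuous spectrum, and $H-\lambda$ is not semi-Fredholm.

*Suppose $\lambda\in\Lambda_b$.* The functions (3) lie in the kernel, and by (4) their complex conjugates are orthogonal to the range. Both the kernel and the cokernel are therefore infinite-dimensional. So $\lambda$ lies in the point spectrum, and again $H-\lambda$ is not semi-Fredholm.

Since $\lambda$ was arbitrary, this proves the assertions on $\operatorname{Spec}$, $\operatorname{Spec}_{\mathrm p}$, $\operatorname{Spec}_{\mathrm c}$ and $\operatorname{Spec}_{\mathrm{ess},k}$ for $k\le4$. Finally, the spectrum $\mathbb C$ has no isolated points, so $\operatorname{Spec}_{\mathrm{ess},5}L_b=\mathbb C$. $\qquad\blacksquare$

## 3. A by-product: the symmetric gauge

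Complex gauge transformations need not be unitary, so the theorem does not transfer automatically to the maximal operator
$$
T_b=\bigl(-i\partial_{x_1}+\tfrac b2x_2\bigr)^2+\bigl(-i\partial_{x_2}-\tfrac b2x_1\bigr)^2
=-\Delta+ib\,\partial_\theta+\tfrac14b^2r^2,
$$
where $(r,\theta)$ are polar coordinates. The question of its spectrum is raised in [1, §1.2]. For $\operatorname{Re}b>0$, Montag and Ozawa [2] construct its Landau eigenfunctions and leave open whether the Landau levels exhaust the spectrum. The computation (2) shows that they do not when $b$ is non-real.

**Proposition.** *If $b\notin\mathbb R\cup i\mathbb R$, then $\operatorname{Spec}T_b=\mathbb C$.*

*Proof.* By the reflection $x_1\mapsto-x_1$, we may assume $\beta>0$. For $n\ge1$ put
$$
E=(x_1+ix_2)^{n-1}e^{-br^2/4},\qquad s=\tfrac12\beta r^2,\qquad y=s-n,\qquad m=i\gamma n .
$$
Differentiation gives $(T_b-b)E=0$ and $(T_b-b)(r^2E)=(2br^2-4n)E$. Hence $(T_b-b)(yE)=2(by+m)E$, and (2) holds with $T_b$ in place of $H$ for every $\lambda=(2\nu+1)b$.

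Under the probability measure proportional to $|E|^2dx_1dx_2$, the variable $s$ has density $s^{n-1}e^{-s}/(n-1)!$, whose mean and variance both equal $n$. So in $L^2(\mathbb R^2)$ we have $yE\perp E$ and $\|yE\|=\sqrt n\,\|E\|$. The Schwartz function $\phi=(m+\nu by)E$ therefore satisfies
$$
\frac{\|(T_b-\lambda)\phi\|}{\|\phi\|}\le\frac{2\,|\nu(1-\nu)b^2|}{|\gamma|\sqrt n}\longrightarrow0\qquad(n\to\infty).\qquad\blacksquare
$$
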